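\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}

\title{First-Order Logical Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Stone duality for first-order logic treats a theory as an algebra and its groupoid of models as a spectrum. We study, for countable theories, two basic questions about the resulting geometry: which quotients of spectra are again spectra, and whether being a spectrum is a local property.

We first consider an arbitrary first-order definable notion of equivalence between the models of a theory. If the groups of self-equivalences of countable models are Polishable, then, up to passing to ultrapowers, the equivalences are exactly the isomorphisms of an interpretable metric structure. We then prove the analogue of Grothendieck's descent theorem for algebras: in continuous logic, theories descend along every conservative extension. Makkai's descent theorem is the corresponding statement for classical sorts. For classical theories the statement is false. There is a descent datum of Boolean pretoposes whose solution has a non-degenerate continuum as its space of completions.

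\medskip\noindent\textbf{AMS classification codes:} 03G30; 03C40; 03C66; 18F20.
\end{abstract}

\tableofcontents

\section*{Introduction}

We prove a representation theorem and a descent theorem for first-order theories. Their setting is the duality between syntax and semantics. A theory can be recovered from its models once these are equipped with ultraproducts, as shown by Makkai \cite{M87,M93}, or with a topology, as shown by Awodey and Forssell \cite{AF}. The groupoid of models is thus the spectrum of the theory, and Breiner \cite{Br} has developed a notion of logical scheme on this basis. In algebraic geometry, much of the value of such a duality comes from theorems which recognize an object, given by a quotient or by gluing, as affine. These produce algebras whose generators were not known in advance. Here we look for theorems that produce theories whose language is not known in advance.

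The propositional case is classical. A quotient of a Stone space by a closed equivalence relation is a compact Hausdorff space, and so is the spectrum of a propositional theory with real truth values. If the quotient comes from a descent datum, real values are not needed, since Boolean algebras descend along injective homomorphisms.

In the first-order case, a closed equivalence relation is replaced by a \emph{definable groupoid}. This is a notion of equivalence between models, witnessed by additional first-order structure, with a first-order composition law. Examples are isomorphisms of a reduct, isomorphisms of groups modulo inner automorphisms, and isomorphisms of linear orders which preserve a predicate on some final segment. An equivalence need not act on the elements of a model at all. The problem is to find a structure, interpretable in the model, whose isomorphisms are the given equivalences. Automorphism groups of separable structures are Polish, so there is an evident necessary condition. Theorem \ref{rep} says that, up to passing to ultrapowers, it is also sufficient. The hypothesis concerns one countable model at a time, and the conclusion is a single first-order interpretation, with real truth values, which works for all models.

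Descent is the following problem. Let $A\subseteq B$ be a conservative extension, and let $C$ be an extension of $B$ which is coherently independent of the choice of $B$-structure on a model of $A$. Does $C$ come from an extension $D$ of $A$, in the sense that
\[ C\simeq D\otimes_A B\,? \]
For commutative rings this is Grothendieck's descent theorem for algebras \cite{SGA}. There are analogues for locales and toposes along open surjections \cite{JT,Moe}. For pretoposes, the known theorems concern descent of \emph{objects}, that is, of interpretable sorts. The lax version, conjectured by Pitts, is due to Zawadowski \cite{Z}, with another proof in \cite{MV}. The Boolean version is the main theorem of Makkai's memoir \cite{M93}; see also Ballard and Boshuck \cite{BB}. The topos-theoretic results do not apply directly to the Boolean case, because $D\otimes_AB$ allows arbitrary quantification over formulas which mix the two languages. A better recognition of groupoids of models and a shorter proof of Makkai's theorem are both among the problems listed in \cite{AF}.

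We settle the descent problem for countable theories. In continuous logic every descent datum is effective (Theorem \ref{descent}). In classical logic this fails, even when $B$ adds only one unary predicate to $A$ (Theorem \ref{failure}). So, in contrast with the propositional case, real truth values are forced by gluing two-valued theories.

The closest earlier work on quotients is that of Benedikt and Hrushovski \cite{BH}. They study definable equivalence relations between models with a common universe, characterize those given by preservation of formulas, and find an intrinsic role for continuous logic. There the arrows act on sorts which are given in advance, and our use of invariant real-valued predicates in Section \ref{sec:sorts} rests on the same idea. The main difficulty here is to construct sorts on which the arrows act. We also borrow several techniques. Scaling by a cut-off, in order to obtain a sort, is used by Ben Yaacov \cite{BY}. The Baire category arguments go back to Pettis and to Vaught \cite{V}, and one step of the descent theorem adapts Miller's proof that stabilizers of Borel actions are closed \cite{Mi}.

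The first part of the paper (Section \ref{sec:rep}) constructs the sorts. Their elements are limits of functions which are approximately definable in every model equivalent to a given one. A Urysohn lemma improves the approximation, and iterating it yields exactly invariant sorts. The second part (Section \ref{sec:desc}) shows that descent data satisfy the hypothesis of this construction, proves the descent theorem, and gives the counterexample. A short proof of Makkai's theorem for countable theories is obtained on the way.

\section{Representation of Definable Groupoids}\label{sec:rep}

\subsection{Theories, Presentations, and Resplendent Models}

Languages are countable, many-sorted and relational, and sorts are non-empty. We use continuous logic as in \cite{BBHU}. A classical theory is one with discrete metrics and two-valued predicates. An \emph{extension} $A\subseteq B$ may add sorts, symbols and axioms, and $N|A$ denotes the reduct of a model $N$ of $B$. The extension is \emph{conservative} if every completion of $A$ extends to one of $B$. It is \emph{definitional} if, in addition, types in the old sorts extend uniquely and every element of a model is in the definable closure of the old sorts. These are the extensions obtained by naming interpretable sorts and definable predicates, and for them the reduct functor is an equivalence \cite{MR,AH,BY}. Two theories are \emph{equivalent} if they have a common definitional extension. For classical theories this means that their Boolean pretoposes are equivalent.

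Let $T$ be classical. A \emph{definable set} is a finite disjoint union of sets of tuples definable without parameters. A \emph{tower} $Z$ is the inverse limit of a sequence of non-empty definable sets and definable surjections. A formula with a variable in $Z$ refers to one stage of $Z$, so we can quantify over towers. An \emph{interpretation} $P\mapsto P^\circ$ assigns a metric structure to each model of $T$. Its sorts are completions of towers under pseudometrics, and these pseudometrics and all its predicates are continuous functions of types. Interpretations commute with ultraproducts. The \emph{theory of the interpretation} is the common theory of the $P^\circ$. Each of its types is realized by points of the towers of some $P$.

Every continuous theory $C$ arises in this way (cf.\ \cite{Bo}). A \emph{presentation} of a model of $C$ is a family of sets mapping densely to its sorts, with relations $R_{\varphi,q}$ such that
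\[ \varphi<q\ \Rightarrow\ R_{\varphi,q}\ \Rightarrow\ \varphi\le q . \]
Here $q$ is rational and $\varphi$ runs through a countable dense set of formulas. Presentations are the models of a classical theory $T_C$, and we write $\hat P$ for the model presented by $P$. In the same way an isomorphism $f:P^\circ\to Q^\circ$ is described by classical relations approximating $d(fy,z)$. This lets us treat $(P,Q,f)$ as a classical structure. We often use the Keisler--Shelah theorem: elementarily equivalent structures, classical or metric, have isomorphic ultrapowers.

Fix an oracle which computes the countably many theories under discussion; `recursive' and `r.e.' are relative to it. Call a classical structure \emph{resplendent} if it is countable and recursively saturated. We use the following facts \cite{BS}, \cite[Ch.~15]{Ka}.
\begin{enumerate}[(R1)]
\item Every countable structure has a resplendent elementary extension.
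\item If $P$ is resplendent, and $\Sigma(\bar a)$ is an r.e.\ theory in a larger language which is consistent with $\Th(P,\bar a)$, then $P$ has a resplendent expansion satisfying $\Sigma(\bar a)$.
\item Two elementarily equivalent parts of one resplendent structure, with finitely many constants, are isomorphic.
\end{enumerate}
For any $P$, consistency of $\Sigma(\bar a)$ with $\Th(P,\bar a)$ means that $\Sigma(\bar a)$ holds in an expansion of an elementary extension of $P$. This is expressed by an r.e.\ conjunction of formulas in $\bar a$. We call such conditions \emph{closed}, and their negations \emph{open}. An open condition which holds of $\bar a$ follows from one formula true of $\bar a$.

From \cite{Ke} we use that analytic sets have the Baire property, that maps with analytic graph are Borel, and that Borel homomorphisms of Polish groups are continuous. We also use Pettis's theorem: if $U$ is a non-meager subset of a Polish group with the Baire property, then $U^{-1}U$ is a neighborhood of $1$.

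\subsection{Definable Groupoids and Invariant Sorts}\label{sec:sorts}

\begin{definition}
A \emph{definable groupoid} on a classical theory $T$ consists of:
\begin{enumerate}[(i)]
\item a groupoid $\E$ whose objects are the models of $T$, with an identity-on-objects functor by which isomorphisms are regarded as arrows;
\item a classical theory $T_1$ extending two disjoint copies of $T$, whose models with reducts $P,Q$ are called \emph{codes} $c:P\to Q$;
\item surjections $c\mapsto[c]$ from the codes $P\to Q$ onto $\E(P,Q)$.
\end{enumerate}
For finite diagrams of codes and isomorphisms of any fixed shape, the commutativity of each cycle must be expressed by a first-order theory.
\end{definition}

Here a diagram is one many-sorted structure, with a copy of the language of $T$ at each vertex. A code $P\to P$, regarded as a diagram with one vertex, is a \emph{loop}. We write $G_P=\E(P,P)$. An isomorphism of codes $c\cong c'$, with components $\alpha$ on the source and $\beta$ on the target, gives $[c']\alpha=\beta[c]$. By Robinson's joint consistency theorem, two diagrams with elementarily equivalent subdiagrams have elementary extensions in which these subdiagrams coincide. We call this \emph{amalgamation}.

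For any interpretation, the isomorphisms $P^\circ\to Q^\circ$ form a definable groupoid. Fix now an arbitrary definable groupoid $\E$.

\begin{definition}\label{invsort}
An \emph{invariant sort} consists of a tower $Z$, a pseudometric $\delta$ on each $Z(P)$, and a functor $g\mapsto g^*$ from $\E$ to isometries between the completions, extending the action of isomorphisms. For every $\eps>0$ there must be $\eps'>0$ and a $T_1$-formula $\Lambda$ such that
\[ \delta([c]^*y,z)\le\eps'\ \Rightarrow\ c\models\Lambda(y,z)\ \Rightarrow\ \delta([c]^*y,z)\le\eps . \]
An \emph{invariant predicate} on a finite product of invariant sorts is a continuous function $\varphi$ of $T$-types such that $\varphi(y)=\varphi(z)$ whenever $g^*y=z$.
\end{definition}

\begin{lemma}\label{structure}
Countably many invariant sorts, with uniformly equivalent metrics, are the sorts of an interpretation $P\mapsto P^*$ such that:
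\begin{enumerate}[(a)]
\item Each $g^*$ is an isomorphism, and $d([c]^*y,z)$ is a continuous function of the type of $(c,y,z)$.
\item Tuples $y,z$ from the towers of $P,Q$ have the same type in $P^*,Q^*$ if and only if $g^*y=z$ for an arrow $g$ between elementary extensions.
\item Let $P$ be resplendent, let $y,w$ be tuples from its towers, and let $z$ realize the type of $y$ in an elementary extension of $P^*$. For every $\eps>0$ there is $g\in G_P$ with $|d(g^*y_i,w_j)-d(z_i,w_j)|<\eps$ for all $i,j$. In particular, the image of $G_P$ is dense in $\Aut(P^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relate two $T$-types if they have realizations $y,z$ with $g^*y=z$ for some $g$. This equation is a conjunction of formulas $\Lambda$, so the relation is closed. It is an equivalence relation by amalgamation. The invariant predicates are the continuous functions on the quotient, which is compact and metrizable.

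By compactness, invariant predicates are uniformly continuous along arrows. So they extend to the completions and are preserved by each $g^*$. They are closed under $\sup$ and $\inf$, since we can quantify over towers and $g^*$ is bijective. Choose an invariant predicate $h\ge0$ whose zero set is the closed set $\delta=0$, and put
\[ d(y,y')=\sup_z|h(y,z)-h(y',z)| . \]
This is an invariant pseudometric with $h\le d$, and by compactness it is uniformly equivalent to $\delta$. If $\delta$ is already an invariant predicate, we keep it instead. Equip $P^*$ with a countable dense set of invariant predicates on each product, including the empty one. Any countably many prescribed invariant predicates can be included.

Now (b) is immediate. For (a), the function $d([c]^*y,z)$ is uniformly approximated by the functions $\inf\{d(z',z):\Lambda(y,z')\}$. For (c), we may assume that $z$ lies in the towers of an elementary extension of $P$. By (b) and amalgamation, some loop $c$ on a further extension has $[c]^*y=z$. By (a), the required inequalities follow from a formula true of $c$ with parameters in $P$. Apply (R2).
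\end{proof}

\begin{lemma}\label{dcl}
Let $\mathcal S$ be a set of sorts of $P^*$. Suppose that for resplendent $P$, every sequence $g_n\in G_P$ with $g_n^*\to1$ pointwise on $\mathcal S$ has $g_n^*\to1$ pointwise on $P^*$. Then, in each model of the theory of the interpretation, every element is in the definable closure of $\mathcal S$.
\end{lemma}

\begin{proof}
Otherwise there are $y$ and $\eps>0$ such that, for each finite tuple $x$ from $\mathcal S$, the type of $y$ over $x$ has a realization at distance at least $\eps$ from $y$. This depends only on the type of $y$, so we may take $y$ in a tower of a resplendent $P$. Lemma \ref{structure}(c) gives a sequence $g_n^*$ which tends to $1$ on $\mathcal S$ and moves $y$ by more than $\eps/2$.
\end{proof}

\begin{proposition}\label{nonew}
Suppose that $\E$ is the groupoid of isomorphisms of an interpretation $P^\circ$ whose sorts are invariant sorts. Form $P^*$ from these and countably many further invariant sorts. Then the theory of $P^*$ is a definitional extension of the theory of $P^\circ$.
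\end{proposition}

\begin{proof}
It is clearly conservative. Tuples with the same type in $P^\circ,Q^\circ$ are matched by an isomorphism of ultrapowers. This is an arrow, so they have the same type in $P^*,Q^*$. For countable $P$, the homomorphism $\Aut(P^\circ)\to\Aut(P^*)$ has analytic graph, so it is continuous. Apply Lemma \ref{dcl}.
\end{proof}

Call $g\mapsto g^*$ \emph{locally full} if every isomorphism $P^*\to Q^*$ has an ultrapower which is induced by an arrow.

\begin{lemma}\label{local}
If $f\in\Aut(P^*)$ is induced by an arrow whenever $(P,f)$ is resplendent, then $g\mapsto g^*$ is locally full.
\end{lemma}

\begin{proof}
Let $f:P^*\to Q^*$ be an isomorphism. By Lemma \ref{structure}(b) and Keisler--Shelah, after taking an ultrapower there is an arrow $e:P\to Q$. The pair $(P,(e^*)^{-1}f)$ is elementarily equivalent to a resplendent pair. Apply Keisler--Shelah again.
\end{proof}

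\subsection{A Urysohn Lemma}

We now isolate the hypothesis under which invariant sorts exist in abundance. Let $P$ be resplendent. A \emph{PC class over $P$} is a class of objects, attached to $P$ and its elementary extensions, which is defined by the existence of an expansion satisfying an r.e.\ theory with finitely many parameters in $P$. By (R2), two PC classes which are disjoint over $P$ are disjoint over all its elementary extensions.

Let $\theta(\bar z)$ be a $T_1$-formula with parameters in the source $P$ and free variables in the target. It determines a symmetric PC class of arrows,
\[ W_\theta=\{[c]^{-1}[c'] : c,c':P\to Q \text{ both satisfy }\theta(\bar b),\text{ for some }Q\text{ and }\bar b\in Q\}. \]
A set of such formulas \emph{covers} if every countable code with source $P$ satisfies $\exists\bar z\,\theta$ for one of them.

\begin{definition}
A set $X\subseteq G_P$ is \emph{large} if, for every $k$ and every arrow $e:P\to Q$ with $Q$ countable, there are open subgroups $H\le\Aut(P)$ and $K\le\Aut(Q)$ with $(H\cdot e^{-1}Ke)^k\subseteq X$. The groupoid $\E$ has the \emph{Pettis property} if, for every resplendent $P$, every cover contains a $\theta$ with $W_\theta$ large.
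\end{definition}

In this subsection and the next, $\E$ has the Pettis property.

\begin{lemma}\label{regular}
Let $P$ be resplendent, and let $\Theta$ be a PC class of arrows $P\to P$ which is disjoint from a large set. For every $n$ there is $\theta$ such that $W_\theta$ is large and $W_\theta^n\cap\Theta=\emptyset$.
\end{lemma}

\begin{proof}
Let $c$ be a code, $\bar x$ a tuple in its source containing the parameters of $\Theta$, and $\bar z$ a tuple in its target. Call $(c,\bar x,\bar z)$ \emph{bad} if, for some elementary extension $c':P'\to Q'$, the class $\Theta$ meets
\[ \bigl(\Aut(P'/\bar x)\cdot[c']^{-1}\Aut(Q'/\bar z)[c']\bigr)^{n+1}. \]
This is a closed condition. Suppose that all tuples were bad for some code with source $P$. By (R2) the same would hold for a resplendent code with source $P$. In that code badness is witnessed without extension, which contradicts the hypothesis on $\Theta$.

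So each code $c$ with source $P$ has tuples $\bar x,\bar z$ which are not bad. Let $p$ be their type. Suppose that, over an elementary extension $P'$ of $P$, there are codes $c_j,c_j':P'\to Q_j$ and tuples $\bar b_j$, for $1\le j\le n$, such that all $(c_j,\bar x,\bar b_j)$ and $(c_j',\bar x,\bar b_j)$ have type $p$ and $\prod_j[c_j]^{-1}[c_j']\in\Theta$. We may take this diagram resplendent. By (R3) all these structures are isomorphic to $(c_1,\bar x,\bar b_1)$. Hence each factor lies in
\[ \Aut(P'/\bar x)\cdot[c_1]^{-1}\Aut(Q_1/\bar b_1)[c_1]\cdot\Aut(P'/\bar x), \]
and $p$ is bad, a contradiction. By compactness, $W_\theta^n\cap\Theta=\emptyset$ for some $\theta\in p$. These formulas cover, so one of the $W_\theta$ is large.
\end{proof}

List the definable sets as $Y_0,Y_1,\dots$, each occurring infinitely often, and regard the $Y_i$ as disjoint. A \emph{view} of $P$ is a pair $(e,r)$, where $e:P\to R$ is an arrow and $r\in Y_i(R)$ for some $i$, called its \emph{slot}. The group $G_P$ acts by $(e,r)g=(eg,r)$. A \emph{coded view} is a pair $(c,r)$ with $c$ a code. For a $T_1$-formula $\psi$ with parameters in $P$, let $|\psi|$ be the PC class of views which have a code satisfying $\psi$.

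A \emph{probe} over $P$ is a function $u$ from coded views of elementary extensions of $P$ to $[0,1]$. It must take finitely many values, all rational, vanish outside finitely many slots, and be defined by $T_1$-formulas with parameters in $P$. We write $\|\cdot\|$ for the supremum norm. For a code $e:P\to Q$ and probes $u$ over $P$ and $v$ over $Q$, put
\[ \delta_e(u,v)=\max|u(c,r)-v(c',r)|. \]
The maximum is over all elementary extensions $e'$ of $e$, all codes with $[c]=[c'][e']$, and all $r$.

The condition $\delta_e(u,v)\le\eps$ is open. Here and below, tolerances are positive rationals. By amalgamation, $\delta_e$ depends only on the arrow $g=[e]$, is unchanged by elementary extension, and satisfies
\[ \delta_{g^{-1}}(v,u)=\delta_g(u,v),\qquad \delta_{g'g}(u,w)\le\delta_g(u,v)+\delta_{g'}(v,w). \]
For the inequality, amalgamate a witness for the left side with codes for $g,g'$, and choose a code for the intermediate view. Also $\delta_g(u,v)\le\delta_g(u',v)+\|u-u'\|$. We write $\delta$ for $\delta_1$. A probe may depend on the choice of code, so $\delta(u,u)$ can be positive.

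\begin{definition}
If $\delta_g(u,v)\le\eps$, then $v$ is an \emph{$\eps$-partner} of $u$ along $g$. A probe over $P$ is \emph{$\eps$-intrinsic} if it has an $\eps$-partner along every arrow whose source is an elementary extension of $P$.
\end{definition}

The absence of an $\eps$-partner along a code is expressed by an r.e.\ theory. So being $\eps$-intrinsic is an open condition on the parameters of a probe.

\begin{lemma}\label{urysohn}
Let $P$ be resplendent, and let $U,U'$ be PC classes of views in one slot, with $UX\cap U'=\emptyset$ for some large $X$. For every $\eta$ there is an $\eta$-intrinsic probe, supported in that slot, which is $1$ on $U$ and $0$ on $U'$.
\end{lemma}

\begin{proof}
Choose $m\ge1/\eta$. Lemma \ref{regular}, applied to $\{g:Ug\cap U'\ne\emptyset\}$, gives a large $W=W_\theta$ with $U\cap U'W^m=\emptyset$. By Craig interpolation, disjoint PC classes of coded views are separated by a formula. So we can choose $\psi_0,\dots,\psi_m$ successively such that $\psi_0$ holds on all codes of views in $U$, $\psi_{j+1}$ holds on all codes of views in $|\psi_j|W$, and $|\psi_j|\cap U'W^{m-j}=\emptyset$. As $1\in W$, the probe
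\[ w=\frac1{m+1}\sum_{j\le m}1_{\psi_j} \]
is $1$ on $U$ and $0$ on $U'$.

Let $j<m$, and let $e:P'\to Q$ be a code with $P\preceq P'$. We claim that there is a formula $\chi_j$ with parameters in $Q$ such that
\[ \psi_j(c,r)\ \Rightarrow\ \chi_j(c',r)\ \Rightarrow\ \psi_{j+1}(c,r) \]
whenever $e\preceq e'$ and $[c]=[c'][e']$. Then $\frac1{m+1}\sum_{j<m}1_{\chi_j}$ is an $\eta$-partner of $w$.

The failure of the claim is expressed by an r.e.\ theory. So we may assume that $P'=P$ and that $e$ is resplendent. Since $W$ is large, there is $\bar b\in Q$ with $[e]^{-1}\Aut(Q/\bar b)[e]\subseteq W$. Consider the $T_1$-types of those $(c',r,\bar b)$ for which $([c'][e'],r)$ lies in $|\psi_j|$, and of those for which it lies in $|\neg\psi_{j+1}|$. These are two closed sets, and it suffices to show that they are disjoint.

If they meet, amalgamation, (R3) and (R2) give coded views $(c_1',r_1)$ and $(c_2',r_2)$ of $Q$ itself, one of each kind, with an isomorphism between them that fixes $\bar b$. Let $\beta\in\Aut(Q/\bar b)$ be its source component. Then $[e]^{-1}\beta^{-1}[e]\in W$ carries a view in $|\psi_j|$ to a view in $|\neg\psi_{j+1}|$. This contradicts the choice of $\psi_{j+1}$.
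\end{proof}

\begin{lemma}\label{improve}
Let $u$ be an $\eps$-intrinsic probe over a resplendent $P$. Then $X_u=\{g:\delta_g(u,u)\le2\eps\}$ is large. For every $\eta$ there is an $\eta$-intrinsic probe $u'$, supported in the slots of $u$, with $\|u-u'\|\le3\eps$.
\end{lemma}

\begin{proof}
The formulas $\theta(\bar z)$ which imply that a specified probe with parameters $\bar z$ is an $\eps$-partner of $u$ cover, and each has $W_\theta\subseteq X_u$. So $X_u$ is large. In each slot of $u$, Lemma \ref{urysohn} now applies to the classes given by $u\ge3\eps(j+1)$ and $u\le3\eps j$, for $0\le j\le 1/(3\eps)$. It gives probes $w_j$ which are intrinsic with any prescribed tolerance. Take $u'=\min(1,3\eps\sum_jw_j)$ in that slot.
\end{proof}

\subsection{Construction of Invariant Sorts}

A \emph{family} $F$ consists of a definable set $Y_F$ and probes $u_y$, for $y\in Y_F(P)$, defined uniformly in $y$ and $P$. Write $F\le_\eps F'$ if, along every arrow $P\to Q$, each member of $F(P)$ has an $\eps$-partner in $F'(Q)$. By compactness this has a \emph{witness}: a $T_1$-formula $\rho(y,z)$ which implies that $z$ gives an $\eps$-partner of $u_y$, and such that $T_1\vdash\forall y\exists z\,\rho$.

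Call $F$ an \emph{$\eps$-family} if $F\le_\eps F$, each $F(P)$ contains the zero probe, and, for $u\in F(P)$ and rational $t\in[0,1]$, the probe $tu$ is within $\eps$ in norm of a member of $F(P)$.

The partners of the members of a family are parametrized by a closed set, which need not be definable. The next lemma replaces this set by a definable neighborhood, scaled down to zero near its boundary.

\begin{lemma}\label{thicken}
Let $E$ be a family of $\eta$-intrinsic probes. Let $\mathcal O$ be an open property of probes which holds for all $\eta$-partners of members of $E$. There is a $3\eta$-family $F'$ with $E\le_\eta F'$ whose non-zero members have the form $tv$, where $0<t\le1$ and $v$ satisfies $\mathcal O$.
\end{lemma}

\begin{proof}
By compactness $E\le_\eta I$ for some family $I=(v_z)$, with witness $\rho$. Let $\Xi$ be the closed set of $T$-types of those $z$ which satisfy $\rho(y,z)$ for some code and some $y$. Then $\mathcal O$ holds on $\Xi$.

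Let $S\supseteq\Xi$ be definable. Suppose that $z\in Q$ has its type in $\Xi$, and let $c:Q\to R$ be a code. After an elementary extension, $\rho(y,z)$ holds in a code $P\to Q$. In a code for the composite, choose $z'$ with $\rho(y,z')$. Then $z'\in S$, and $v_{z'}$ is a $2\eta$-partner of $v_z$. The existence of such a partner is an open condition on $(c,z)$. So by compactness there is a definable $S'$ with $\Xi\subseteq S'\subseteq S$ and $I|_{S'}\le_{2\eta}I|_S$.

Take $m\ge1/\eta$, and choose in this way $S_1\supseteq\dots\supseteq S_m\supseteq\Xi$, with $\mathcal O$ holding on $S_1$. Let $F'$ consist of $0$ and the probes $\frac jmv_z$ for $z\in S_j$. Along any arrow, $\frac jmv_z$ has a $3\eta$-partner $\frac{j-1}mv_{z'}$ with $z'\in S_{j-1}$, or $0$ if $j=1$. The other requirements are immediate.
\end{proof}

The next lemma is the step to be iterated. The distance $\delta$ is only upper semicontinuous on types, and the formula $\lambda$ will make equality in the limit a closed relation.

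\begin{lemma}\label{step}
Let $F$ be an $\eps$-family, with $\eps\le1/3$. There are an $(\eps^2/200)$-family $F'$ with $F\le_{8\eps}F'\le_{8\eps}F$, and a $T$-formula $\lambda$ on pairs of parameters of $F'$, such that
\[ \delta\le\eps^2/8\ \Rightarrow\ \lambda\ \Rightarrow\ \delta\le15\eps . \]
\end{lemma}

\begin{proof}
Put $\eta=\eps^2/600$. Choose a slot $i$, not used by $F$, with $Y_i=Y_F$. In this proof $r$ ranges over that slot, so that it names a member $u_r$ of $F$ in the target of a code. Call a probe $v$ \emph{$s$-good} if, for every code $c$ from an elementary extension of its model,
\[ \bigl|\max_r v(c,r)-\eps\bigr|\le s,\qquad v(c,r)>s\ \Rightarrow\ \delta_c(v,u_r)\le6\eps+s . \]
This is an open property. By amalgamation and the triangle inequality, an $\eta$-partner of a $0$-good probe is $\eta$-good.

Let $\rho$ witness $F\le_\eps F$, let $P$ be resplendent, and let $u=u_y\in F(P)$. Put
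\[ U=|\rho(y,r)|,\qquad U'=\{(e,r):\delta_e(u,u_r)>3\eps\}. \]
These are PC classes, and $UX_u\cap U'=\emptyset$. Let $w$ be given by Lemma \ref{urysohn}, and $u'$ by Lemma \ref{improve}, both $(\eta/2)$-intrinsic. Then $u^+=u'+\eps w$ is $\eta$-intrinsic and $0$-good, and $\|u^+-u\|\le3\eps$.

These three conditions are open, and every type of $y$ is realized in a resplendent model. By compactness there is a family $E$ of $\eta$-intrinsic, $0$-good probes such that, in every model, each member of $F$ is within $3\eps$ in norm of a member of $E$. Let $F'$ be given by Lemma \ref{thicken} for the property of being $\eta$-good.

Then $F\le_{4\eps}F'$. Along any arrow, an $\eta$-good probe $v$ has a $7\eps$-partner $u_r$. So $tv$ has the $7\eps$-partner $tu_r$, and hence an $8\eps$-partner in $F$. Thus $F'\le_{8\eps}F$.

Finally, let $tv$ and $t'v'$ be members of $F'(P)$, where the zero probe is given coefficient $0$. Suppose that for some code $c$ of the identity of $P$,
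\begin{equation}\label{internal}
|tv(c,r)-t'v'(c,r)|\le\eps^2/8\quad\text{for all }r\in Y_i(P).
\end{equation}
Comparing maxima gives $|t-t'|\eps\le\eps^2/8+2\eta$, so $|t-t'|\le\eps$. If $t\le\eps$, both probes are bounded by $2\eps$, and so is their distance. If $t>\eps$, choose $r$ with $v(c,r)\ge\eps-\eta$. Then
\[ t'v'(c,r)\ge\eps(\eps-\eta)-\eps^2/8>\eta . \]
So $v$ and $v'$ are both $7\eps$-partners of $u_r$, and $\delta(tv,t'v')\le15\eps$. Hence the closed condition that \eqref{internal} holds in some elementary extension lies between $\delta\le\eps^2/8$ and the open condition $\delta\le15\eps$. Compactness gives $\lambda$.
\end{proof}

From now on we identify a parameter with the probe it names.

\begin{lemma}\label{limit}
Let $F_0$ be an $\eps_0$-family, with $\eps_0\le1/3$. There is an invariant sort $Z$ whose first stage is $Y_{F_0}$, such that
\[ |\delta(g^*y,z)-\delta_g(y_0,z_0)|\le18\eps_0 . \]
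\end{lemma}

\begin{proof}
Iterate Lemma \ref{step} to obtain $\eps_n$-families $F_n$, with $\eps_{n+1}=\eps_n^2/200$, and formulas $\lambda_{n+1}$. By compactness there are $T$-formulas $\kappa_n(y_n,y_{n+1})$, total in both directions, which imply $\delta(y_n,y_{n+1})\le8\eps_n$. Let $Z$ be the tower of sequences satisfying all $\kappa_n$. Each member of $F_n(P)$ occurs in some such sequence, and $\delta(y_n,y_m)\le9\eps_n$ for $m>n$. So $\delta_g(y,z)=\lim_n\delta_g(y_n,z_n)$ exists, and
\[ |\delta_g(y,z)-\delta_g(y_n,z_n)|\le18\eps_n . \]
Since $\delta(y_n,y_n)\le16\eps_n$, the function $\delta$ is a pseudometric on $Z(P)$.

Given $g:P\to Q$ and $y\in Z(P)$, extend an $\eps_n$-partner of $y_n$ to $z\in Z(Q)$. Then $\delta_g(y,z)\le19\eps_n$. By the triangle inequality, $g$ therefore induces an isometry $g^*$ of the completions with $\delta(g^*y,z)=\delta_g(y,z)$. This is functorial and extends the action of isomorphisms.

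Let $\rho$ witness $F_{n+1}\le_{\eps_{n+1}}F_{n+1}$, and put
\[ \Lambda(y,z)=\exists z'\,\bigl(\rho(y_{n+1},z')\wedge\lambda_{n+1}(z',z_{n+1})\bigr). \]
If $\delta_c(y,z)\le\eps_{n+1}$, then any $z'$ with $\rho(y_{n+1},z')$ has $\delta(z',z_{n+1})\le20\eps_{n+1}\le\eps_n^2/8$, so $\Lambda$ holds. If $\Lambda$ holds, then $\delta_c(y,z)\le15\eps_n+19\eps_{n+1}\le16\eps_n$. This verifies Definition \ref{invsort}.
\end{proof}

\begin{proposition}\label{separate}
If $\E$ has the Pettis property, there are countably many invariant sorts with the following property. Let $P$ be resplendent, and let $\Theta$ be a PC class of arrows $P\to P$ which is disjoint from a large set. Then there are $y\in P^*$ and $\eps>0$ such that $d(g^*y,y)\ge\eps$ for every $g\in\Theta$, over any elementary extension of $P$.
\end{proposition}

\begin{proof}
Let $\eta=1/100$. For each of the countably many families of $\eta$-intrinsic probes, apply Lemma \ref{thicken} and then Lemma \ref{limit}, with $\eps_0=3\eta$.

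Given $\Theta$, choose a large $W_\theta$ with $W_\theta^2\cap\Theta=\emptyset$, and let $U=|\theta|$. Then $UW_\theta\cap U\Theta=\emptyset$, because two views $(e,r),(e',r)$ in $U$ have $e^{-1}e'\in W_\theta$. Lemma \ref{urysohn} gives an $\eta$-intrinsic probe $w$ which is $1$ on $U$ and $0$ on $U\Theta$. As $U$ is non-empty, $\delta_g(w,w)=1$ for $g\in\Theta$. The probe $w$ belongs to one of our families. So it has an $\eta$-partner $y_0$ along the identity, for some $y$ in the corresponding sort. Then $\delta(g^*y,y)\ge1-2\eta-54\eta>0$.
\end{proof}

Enlarging the oracle preserves the Pettis property, and the same sorts still satisfy Proposition \ref{separate}. So we may assume that the oracle computes the resulting interpretation.

\subsection{The Representation Theorem}

We first show that an arrow which fixes a submodel of $P^*$ is close to the identity.

\begin{lemma}\label{small}
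Let $\E$ have the Pettis property, and let $P^*$ be as in Proposition \ref{separate}. Let $d$ be a resplendent loop on $P$, and suppose that $[d]^*$ fixes $P_0^*$ pointwise for some resplendent $P_0\preceq P$. Let $\bar a\in P_0$ and $H=\Aut(P/\bar a)$. Then there is an arrow $e:P\to Q$, with $Q$ countable, such that
\[ [d]\in H\cdot e^{-1}Ke\cdot H \]
for every open subgroup $K\le\Aut(Q)$.
\end{lemma}

\begin{proof}
Say that a formula $\theta$ over $P_0$ \emph{admits} $d$ if $[d']\in W_\theta$ for some elementary extension $d'$ of the loop. If it does not, then some formula over $P_0$, true of $d$, excludes membership in $W_\theta$. Since $[d]$ moves no point of $P_0^*$, Proposition \ref{separate} shows that $W_\theta$ is not large. By the Pettis property, the formulas which do not admit $d$ do not cover.

So there is a code $c_0:P_0\to Q_0$ all of whose true formulas admit $d$. By compactness, some elementary extension $d'$ of $d$ satisfies $[d']=[c]^{-1}[c']$, where $c,c':P'\to Q'$ are codes in both of which $P_0\cup Q_0$ has the same type as in $c_0$.

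Let $q$ be the $T_1$-type of $d$, with $\bar a$ named in source and target. For $\bar b\in Q'$ consider the following condition on $(c,\bar a,\bar b)$: in some elementary extension, an element of
\[ [c]^{-1}\Aut(Q'/\bar b)[c]\cdot\Aut(P'/\bar a) \]
has a code of type $q$. This condition is a conjunction of formulas. It holds for all $\bar b\in Q_0$, by (R3) applied to $c$ and $c'$. The universal closures of these formulas in $\bar b$ therefore hold in $c_0$, and hence in $c$. So the condition holds for all $\bar b\in Q'$.

By amalgamation and (R3), it follows that for each $\bar b\in Q'$ the assertion
\[ [d']\in\Aut(P'/\bar a)\cdot[c]^{-1}\Aut(Q'/\bar b)[c]\cdot\Aut(P'/\bar a) \]
is consistent with $\Th(c,d',\bar a,\bar b)$. That this is so for all $\bar b$ is an r.e.\ theory about $(c,d',\bar a)$. By (R2) it holds in a resplendent diagram containing $d$ itself, and there each of the assertions is true.
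\end{proof}

For countable $P$, call $G_P$ \emph{Polishable} if it has a Polish group topology for which $c\mapsto[c]$ is Borel on the standard Borel space of countable codes $P\to P$.

\begin{theorem}\label{rep}
Let $\E$ be a definable groupoid on $T$ such that $G_P$ is Polishable for every resplendent $P$. Then there is an interpretation $P\mapsto P^*$ of a countable continuous theory in $T$, with a definable functor
\[ \E(P,Q)\longrightarrow\operatorname{Iso}(P^*,Q^*) \]
which is faithful and locally full. Conversely, the isomorphisms of any interpretation form a definable groupoid whose groups $G_P$ are Polishable.
\end{theorem}

\begin{proof}
The converse holds because automorphism groups of separable metric structures are Polish.

Assume that the $G_P$ are Polishable. For $e:P\to Q$ with $Q$ countable, the homomorphism $\beta\mapsto e^{-1}\beta e$ from $\Aut(Q)$ to $G_P$ has analytic graph, so it is continuous. Hence neighborhoods of $1$ are large. A cover writes $G_P$ as a countable union of analytic sets $\{[c]:c\models\theta(\bar b)\}$. One of them is non-meager, and by Pettis's theorem its $W_\theta$ is a neighborhood of $1$. So $\E$ has the Pettis property. Let $P^*$ be given by Proposition \ref{separate}.

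For resplendent $P$, choose a base of symmetric neighborhoods $V_n$ of $1$ with $V_{n+1}^3\subseteq V_n$. Choose increasing tuples $\bar a_n$ which exhaust $P$ and satisfy $\Aut(P/\bar a_n)\subseteq V_{n+1}$. Say that two automorphisms of $P^*$ \emph{$n$-agree} if they agree on $P_0^*$, and so do their inverses, for some recursively saturated $P_0\preceq P$ containing $\bar a_n$. This is a PC condition, since recursive saturation can be witnessed by Skolem functions. By Lemma \ref{small}, if $d$ is a resplendent loop and $[d]^*$ fixes such a $P_0^*$ pointwise, then $[d]\in V_n$.

For faithfulness, suppose that $[d]^*=1$. This condition and the condition $[d]=1$ are both elementary, so we may take $d$ resplendent. Then $[d]$ lies in every $V_n$, and so $[d]=1$.

For local fullness, let $(P,f)$ be resplendent, with $f\in\Aut(P^*)$. We choose arrows $g_n\in G_P$, with codes, keeping the diagram resplendent at each stage, such that $g_n^*$ $n$-agrees with $f$ and with $g_{n+1}^*$. Suppose that $g_0,\dots,g_n$ have been chosen. By density (Lemma \ref{structure}(c)) and compactness, an elementary extension of the diagram has an arrow $g$ such that $g^*$ agrees with $f$ on the original $P^*$. Then $g^*$ $(n+1)$-agrees with $f$ and $n$-agrees with $g_n^*$. By (R2) there is such an arrow $g_{n+1}$ over $P$. The choice of $g_0$ is the same.

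The arrows $g_n^{-1}g_{n+1}$ and $g_ng_{n+1}^{-1}$ are coded by resplendent loops, so both lie in $V_n$. Thus $(g_n)$ is Cauchy for the two-sided uniformity, and converges to some $g\in G_P$. Points of a tower which agree at a sufficiently high stage are close. As the $\bar a_n$ exhaust $P$, it follows that $g_n^*\to f$ pointwise. The homomorphism $G_P\to\Aut(P^*)$ has analytic graph, so it is continuous. Hence $g^*=f$, and Lemma \ref{local} applies.
\end{proof}

\section{Descent}\label{sec:desc}

Throughout this section $A\subseteq B$ is a conservative extension of continuous theories, which may in particular be classical. For an extension $D$ of $A$, let $D\otimes_AB$ be the union of $D$ and $B$, with their new sorts and symbols kept disjoint. For classical theories this is the pushout of Boolean pretoposes.

\subsection{Descent Data}

We begin with sorts. A descent datum on a sort $Y$ of $B$ assigns to each isomorphism $\gamma:N|A\to N'|A$ an isometry $Y(N)\to Y(N')$. This must be definable in $(N,N',\gamma)$, be functorial, and extend the action of isomorphisms of $B$-models. The classical case of the following is Makkai's theorem \cite{M93} for countable theories. The proof uses only Section \ref{sec:sorts}.

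\begin{proposition}
A sort of $B$ with a descent datum comes from a sort interpretable in $A$.
\end{proposition}

\begin{proof}
The interpretation $P\mapsto\hat P|A$ in $T_B$ has theory $A$, by conservativity. The datum makes $Y$ an invariant sort for its groupoid of isomorphisms. Apply Proposition \ref{nonew}. In the classical case the metric is discrete, so the resulting sort is classical.
\end{proof}

For theories we write descent data in groupoid form.

\begin{definition}\label{datum}
Let $C$ be an extension of $B$. A \emph{descent datum} on $C$ consists of a theory $C_1$, obtained from two disjoint copies of $C$ by adding predicates and axioms, whose models are called \emph{arrows} $e:L\to L'$, together with definable operations which
\begin{enumerate}[(i)]
\item make the arrows into a groupoid;
\item regard isomorphisms of $C$-models, functorially, as arrows;
\item assign to each arrow, functorially, an isomorphism $\pi(e):L|A\to L'|A$, extending the restriction of isomorphisms.
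\end{enumerate}
We require that $e\mapsto(L,L'|B,\pi(e))$ make $C_1$ a definitional extension of the theory of triples $(L,N,\gamma)$ with $L\models C$, $N\models B$ and $\gamma:L|A\cong N|A$.
\end{definition}

The theory of such triples is $C\otimes_AB$. So the requirement and its mirror image give an equivalence $C\otimes_AB\simeq B\otimes_AC$. Composition is the cocycle isomorphism, and associativity is its coherence condition. This is therefore the usual notion of descent datum. We record a consequence.
\begin{enumerate}
\item[$(*)$] For every triple $(L,N,\gamma)$ there is an arrow $e:L\to L'$ with $L'|B=N$ and $\pi(e)=\gamma$, and any two differ by a unique isomorphism over $N$. In particular, an arrow $e$ and an isomorphism of $B$-reducts extending $\pi(e)$ are together induced by a unique isomorphism of $C$-models.
\end{enumerate}

The theory $D\otimes_AB$ has a canonical descent datum, whose arrows are the isomorphisms of $D$-reducts. A datum on $C$ is \emph{effective}, with \emph{solution} $D$, if it is equivalent to this one. Explicitly, $C$ and $D\otimes_AB$ have a common definitional extension over $B$, so that each $L\models C$ determines a model $L^*$ of $D$. Moreover, there is a definable, functorial bijection between arrows $L\to L'$ and isomorphisms $L^*\to L'^*$, compatible with (ii) and (iii).

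Passing to presentations turns a descent datum into a definable groupoid $\E$ on $T_C$. The arrows $P\to Q$ are the arrows $\hat P\to\hat Q$, and a code consists of relations $R_{\varphi,q}$ for the formulas of $C_1$.

\subsection{Generic Presentations}

\begin{proposition}\label{pettis}
The groupoid of a descent datum has the Pettis property.
\end{proposition}

\begin{proof}
Fix a countable $P$. Put $N=\hat P|B$ and $\Gamma=\Aut(\hat P|A)$. For $\gamma\in\Gamma$, let $e_\gamma:\hat P\to L_\gamma$ be given by $(*)$ for $(\hat P,N,\gamma)$. Let $\Omega$ be the set of pairs $(\gamma,s)$, where $s$ consists of a dense sequence in each sort of $L_\gamma$. The fibers $\Omega_\gamma$ are non-empty Polish spaces. Call $U\subseteq\Omega$ \emph{null} if $U_\gamma$ is meager for comeager many $\gamma$. The null sets form a proper $\sigma$-ideal.

For $g\in G_P$ there is a unique isomorphism $L_\gamma\to L_{\gamma\pi(g)}$ over $N$ which carries $e_\gamma g$ to $e_{\gamma\pi(g)}$. This defines a right action of $G_P$ on $\Omega$. It is by homeomorphisms on the base and on the fibers, so it preserves null sets.

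Let $e:P\to Q$ be an arrow, with $Q$ countable. A \emph{$Q$-basic} subset of $\Omega$ is one defined by an inequality $\varphi(\bar b,\bar n,s)<q$ evaluated in the arrow $e_\gamma e^{-1}$. Here $\varphi$ is from a countable dense set of $C_1$-formulas, closed under the usual connectives, $\bar b$ is in $Q$, and $\bar n$ is in a fixed countable dense subset of $N$. These sets have the following properties.
\begin{enumerate}[(1)]
\item Each is invariant under $e^{-1}\Aut(Q/\bar b)e$.
\item Their fibers form a base for each $\Omega_\gamma$, because $L_\gamma$ is in the definable closure of $\hat Q\cup N$. Those which do not mention $s$ include a base for $\Gamma$.
\item For basic $O$, the set $\{\gamma:O_\gamma\ne\emptyset\}$ is Borel. Indeed, it is given by a definable predicate of the triple $(\hat Q,N,\gamma\pi(e)^{-1})$, and quantifiers there range over fixed countable dense sets.
\item The $\sigma$-algebra $\mathcal A$ which they generate does not depend on $(Q,e)$. Indeed, composition is definable, and quantifiers in the joint structure of $e$ and $e_\gamma$ can be taken over $P$, $Q$ and $s$.
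\end{enumerate}

For $U\in\mathcal A$ and basic $O$, the set of $\gamma$ such that $(U\cap O)_\gamma$ is non-meager is Borel. This follows by induction on $U$. Basic sets and countable unions are clear from (3). For complements, $(O\setminus U)_\gamma$ is non-meager exactly when $U_\gamma$ is meager in some non-empty $(O\cap O')_\gamma$ with $O'$ basic.

Now let $U\in\mathcal A$ be non-null. For some basic $O$, the Borel set of $\gamma$ such that $O_\gamma\ne\emptyset$ and $(O\setminus U)_\gamma$ is meager is non-meager. It is therefore comeager in a basic open subset of $\Gamma$. So $U$ contains, modulo a null set, a non-null $Q$-basic set.

Each $\xi=(\gamma,s)$ determines a presentation $R(\xi)$ of $L_\gamma$ on the natural numbers and a code $c(\xi):P\to R(\xi)$ for $e_\gamma$, by letting $R_{\varphi,q}$ mean $\varphi<q$. We have $R(\xi g)=R(\xi)$ and $[c(\xi g)]=[c(\xi)]g$. Given a cover, one of the sets
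\[ U=\{\xi:c(\xi)\models\theta(\bar b)\}\in\mathcal A \]
is non-null. If $Ug\cap U\ne\emptyset$, then $g\in W_\theta$.

To see that $W_\theta$ is large, let $(Q,e)$ and $k$ be given. Choose non-null sets $U\supseteq U_1\supseteq\dots\supseteq U_{2k}$, with inclusions modulo null sets, such that $U_j$ is $Q$-basic for odd $j$ and $P$-basic for even $j$. By (1) there are open subgroups $H\le\Aut(P)$ and $K\le\Aut(Q)$ such that $H$ preserves the even $U_j$ and $e^{-1}Ke$ preserves the odd ones. An element of $(H\cdot e^{-1}Ke)^k$ is a product $g=g_{2k}\cdots g_1$ in which $g_j$ preserves $U_j$. Applying the factors in turn gives $U_{2k}g\subseteq U$ modulo a null set. So $Ug$ meets $U$.
\end{proof}

\subsection{The Descent Theorem}

\begin{theorem}\label{descent}
Let $A\subseteq B$ be a conservative extension of countable continuous theories. Every descent datum on a countable extension $C$ of $B$ is effective. Its solution $D$ is unique up to equivalence over $A$.
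\end{theorem}

\begin{proof}
Let $\E$ be the associated groupoid on $T_C$. The sorts of $A$ are invariant sorts, by means of $\pi$. Form $P^*$ from these and the sorts given by Propositions \ref{pettis} and \ref{separate}, including the predicates of $A$. Its theory $D$ is an extension of $A$.

Let $\E_0$ be the groupoid of isomorphisms $\hat P\to\hat Q$. We code an isomorphism by its graph together with a code of the corresponding arrow of $\E$. The sorts of $C$ and of $D$ are invariant sorts for $\E_0$. Let $J$ be the theory obtained from all of them by Lemma \ref{structure}, including the predicates of $C$ and $D$. By Proposition \ref{nonew}, $J$ is a definitional extension of $C$.

So $L^*$ is defined for every $L\models C$, and $e^*$ for every arrow $e$. The graph of $e^*$ is given by a continuous function of the types of codes. By Keisler--Shelah this function factors through the types of $C_1$, so $e\mapsto e^*$ is definable. We show that $J$ is also a definitional extension of $D\otimes_AB$.

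\emph{Step 1: every element is in the definable closure of the sorts of $D$ and $B$.} We use Lemma \ref{dcl} for $\E_0$. Let $P$ be resplendent, and let $\alpha_n\in\Aut(\hat P)$ tend to $1$ on $P^*$ and on $N=\hat P|B$. Fix $a\in P$ and $\eps>0$.

In any arrow $\hat P\to\hat Q$, the element $a$ is in the definable closure of $\hat Q\cup N$, by Definition \ref{datum} applied to the inverse arrow. So there is a cover by formulas $\theta(\bar z)$, each of which implies an inequality
\[ \sup_x|\chi(x,\bar z,\bar n)-d(x,a)|\le\eps , \]
where $\chi$ is a $C_1$-formula and $\bar n\in P$ lies in the sorts of $B$. Choose one with $W_\theta$ large, and choose $\eps'$ such that moving $\bar n$ by at most $\eps'$ changes $\chi$ by at most $\eps$.

Suppose that $d(\alpha\bar n,\bar n)\le\eps'$, and that $[c']=[c]\alpha$ with both codes satisfying $\theta(\bar b)$. Then $\chi(x,\bar b,\bar n)$, evaluated in $[c]$, is within $\eps$ of $d(x,a)$ and within $2\eps$ of $d(x,\alpha a)$. So $d(\alpha a,a)\le3\eps$. Hence the PC class of arrows of automorphisms $\alpha$ with $d(\alpha\bar n,\bar n)\le\eps'$ and $d(\alpha a,a)\ge4\eps$ is disjoint from $W_\theta$. By Proposition \ref{separate}, all its members move some point of $P^*$ by a fixed amount. So $d(\alpha_na,a)<4\eps$ for large $n$, as required.

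\emph{Step 2: for resplendent $P$, the map $G_P\to\Aut(P^*)$ is onto.} Its image $H$ is dense, by Lemma \ref{structure}(c). For $f\in\Aut(P^*)$, let $\gamma$ be the restriction of $f$ to the sorts of $A$, and let $e_\gamma:\hat P\to L_\gamma$ be as in Proposition \ref{pettis}. Then
\[ m_f=e_\gamma^*f^{-1}:P^*\to L_\gamma^* \]
is the identity on the sorts of $A$. Fix a dense sequence in $(P^*,N)$, and let $t(f)$ be the $J$-type in $L_\gamma$ of its image under $(m_f,1_N)$. Both $L_\gamma$ and $m_f$ are uniformly interpretable in $(\hat P,f)$, so $t$ is Borel.

Suppose that $t(f)=t(f')$. By Step 1 there is an isomorphism $\alpha:L_\gamma\to L_{\gamma'}$ over $N$ with $\alpha^*m_f=m_{f'}$. Then $f'^{-1}f=(e_{\gamma'}^{-1}\alpha e_\gamma)^*\in H$. Conversely, suppose that $f=f'g^*$. By $(*)$ there is an isomorphism $\alpha$ over $N$ with $\alpha e_\gamma=e_{\gamma'}g$. Then $\alpha^*m_f=m_{f'}$, so $t(f)=t(f')$.

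Thus the fibers of $t$ are the cosets $fH$. Since $H$ is dense, the topological zero-one law \cite[8.46]{Ke} makes $t$ constant on a comeager set. So one coset is comeager, and $H=\Aut(P^*)$.

\emph{Step 3: conclusion.} By Lemma \ref{local}, the functor $g\mapsto g^*$ is locally full. Suppose that two tuples have the same type in $D\otimes_AB$. After taking ultrapowers they are matched by an isomorphism $(f,\beta)$ of $D\otimes_AB$-reducts, with $f=e^*$ for an arrow $e$. By $(*)$, the pair $(e,\beta)$ is induced by an isomorphism of $C$-models. So the tuples have the same $J$-type.

Any model of $D\otimes_AB$ has an ultrapower whose $D$-reduct is some $P^*$. By $(*)$, applied to $\hat P$ and the given $B$-reduct, this ultrapower is a reduct of a model of $J$. So $J$ is conservative over $D\otimes_AB$, and by Step 1 it is definitional.

Let $f:L^*\to L'^*$ be any isomorphism. By $(*)$, choose $e_0:L\to L''$ with $L''|B=L'|B$ and $\pi(e_0)=f|A$. The arrows $L\to L'$ over $f|A$ are the composites $\alpha e_0$, with $\alpha:L''\to L'$ an isomorphism over $L'|B$. Since $J$ is definitional over $D\otimes_AB$, exactly one such $\alpha$ has $\alpha^*=f(e_0^*)^{-1}$. So exactly one arrow induces $f$, and the datum is effective.

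Finally, let $D'$ be another solution. Name the sorts of both $D$ and $D'$ in $C$ before passing to presentations. They are all invariant sorts for $\E$, which is the groupoid of isomorphisms of either interpretation. Proposition \ref{nonew} gives a common definitional extension of $D$ and $D'$.
\end{proof}

\subsection{Failure of Descent for Classical First-Order Logic}

\begin{theorem}\label{failure}
There are countable classical theories $A\subseteq B\subseteq C$, where $B$ is a conservative extension of $A$ by one unary predicate, and a classical descent datum on $C$ which has no classical solution. The space of completions of its continuous solution is connected and has more than one point.
\end{theorem}

\begin{proof}
Let $A$ be the complete theory of a set $M$ with a permutation $s$ without finite orbits and two constants $a_0,a_1$ in different orbits. Let $B$ add an $s$-invariant predicate $S$ with $\neg S(a_0)$ and $S(a_1)$. Every model of $A$ expands to $B$.

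The geometric realization $|M|$ of the graph of $s$ is a disjoint union of lines. Represent the point at distance $t\in[0,1]$ from $x$ towards $sx$ by the predicate $z$ with $z(x)=1-t$, $z(sx)=t$, and $z=0$ elsewhere. Such predicates form an elementary class. The \emph{phase} $t\in\mathbb R/\mathbb Z$ is a continuous function of the complete theory of $(M,z)$.

Assign to each $m\ge1$ a number $n(m)<m$ and two disjoint open rational arcs $I_0(m),I_1(m)$ of $\mathbb R/\mathbb Z$, so that every number occurs with every such pair of arcs. Let $D$ extend $A$ by points $z_0,z_1,\dots$ of $|M|$, subject to the closed conditions
\[ \operatorname{phase}(z_{n(m)})\in I_i(m)\ \Rightarrow\ z_m=a_i\qquad(m\ge1,\ i=0,1). \]

\emph{The space of completions of $D$ is connected.} Let $X_m$ be the space of completions of the part of $D$ concerning $z_0,\dots,z_{m-1}$. Thus $X_0$ is a point. A fiber of $X_{m+1}\to X_m$ is either a single point, if one of the conditions on $z_m$ applies, or the space of all types of a new point of $|M|$.

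In the second case take $M$ to be $\aleph_1$-saturated. Then $|M|$ maps onto the fiber, continuously on each line. Call a line \emph{free} if it contains none of $a_0,a_1,z_0,\dots,z_{m-1}$. Automorphisms permute the free lines transitively, so they all have the same connected image. If $x$ is a vertex of another line, every accumulation point of the types of $s^kx$, as $k\to\infty$, is realized on a free line. So the closure of the image of every line meets the image of the free lines, and the fiber is connected.

A continuous surjection of compact Hausdorff spaces with connected fibers and connected target has connected source. Hence each $X_m$ is connected, and so is their inverse limit. The limit has more than one point, since the phase of $z_0$ is arbitrary.

\emph{The theory $D\otimes_AB$ is equivalent to a classical theory.} The value $\sup_{x\in S}z_m(x)$ is either $0$ or at least $1/2$. So the condition that $z_m$ lies on a line in $S$ is clopen. If two types give $z_n$ different phases, choose $m$ with $n(m)=n$ whose arcs contain these two phases. This clopen condition then separates the two types.

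So on a connected set of $1$-types all phases are constant. On such a set each predicate $z_n(x)$ takes finitely many values, and is therefore constant. A continuous function on a compact Hausdorff space which is constant on components is a uniform limit of locally constant functions. Hence $D\otimes_AB$ is equivalent over $B$ to the classical theory $C$ which has a relation symbol for each clopen set of types.

Transport the canonical descent datum to $C$. Its theory $C_1$ has discrete sorts and is definitional over the classical theory $C\otimes_AB$. So $C_1$ and the operations on arrows can be taken classical.

Let $D'$ be any solution, in a language of any size. The completions of $C$ map continuously onto those of $D'$. By Keisler--Shelah, two completions have the same image exactly when they have models joined by an arrow. The same holds for $D$. So $D$ and $D'$ have homeomorphic spaces of completions. That space is not a Stone space, so $D'$ is not classical.
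\end{proof}

\subsection{Future work}

The following questions are left open.
\begin{enumerate}
\item All our results are for countable languages, and the Baire category arguments need this. Does Theorem \ref{descent} extend to arbitrary languages, as Makkai's theorem on sorts does, by approximating a descent datum with countable ones?
\item In Theorem \ref{failure} the theory $C$ has infinitely many symbols. Does classical descent hold when $C$ is finitely presented over $B$? For which extensions $A\subseteq B$ does it hold for all $C$?
\item The Pettis property was verified separately for Polishable groupoids and for descent data. Is there a purely model-theoretic condition on a definable groupoid which is equivalent to the conclusion of Theorem \ref{rep}?
\item Theorem \ref{descent} makes affineness local for conservative covers in continuous logic. It would be natural to develop the logical schemes of \cite{Br} in that setting.
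\end{enumerate}

\end{document}
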